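# Rigidity of the Tetrahedron and Higher Simplex Equations and the Quantized Algebra of Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the generic one-component analytic solutions of the set-theoretical $n$-simplex equation for all $n\ge3$, with no ansatz on their form. For the tetrahedron equation there are exactly two up to local changes of variables: the star–triangle map of electric networks and the cosine law of spherical triangles. Both are restrictions of the classical limit of the intertwiner of the quantized algebra of functions $A_q(A_2)$. For $n\ge4$ there is no generic solution with any number of components, and every nondegenerate one-component solution of the constant equation is linear. The proof rests on a first order identity whose mixed derivatives separate the variables.

*Key words:* tetrahedron equation; simplex equations; quantized algebra of functions; star–triangle map

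*2020 Mathematics Subject Classification:* 16T25; 39A36; 17B37

## 1 Introduction

Let $X=\mathbb C^\nu$ and let $R:X^3\to X^3$ be an analytic map, possibly multivalued. We call $\nu$ the number of components. The tetrahedron equation [20] is the equality
$$R_{356}R_{246}R_{145}R_{123}=R_{123}R_{145}R_{246}R_{356}\tag{1}$$
of maps on $X^6$. It is the case $n=3$ of the $n$-simplex equation [5], which is imposed on a map $X^n\to X^n$ and expresses the integrability of an $n$-dimensional lattice system.

Representation theory supplies a distinguished solution. The intertwiner between the modules $\pi_{121}$ and $\pi_{212}$ of $A_q(A_2)$ satisfies the operator version of (1) [8], and its classical limit is a two-component solution of (1) [4]. Kuniba, Okado and Yamada [13] identified such intertwiners with the transition matrices of PBW bases for every simple Lie algebra, with a view to higher-dimensional integrable systems. This leaves two basic questions. How special is this solution of (1)? Does it have a counterpart for $n\ge4$?

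In this paper we answer these questions for maps in general position, the first for $\nu=1$ and the second for all $\nu$. A map is *nondegenerate* if any $n$ of its $2n$ inputs and outputs are independent. It is *generic* if in addition certain second order invariants are of maximal rank (Definition 1). For $n=3$ and $\nu=1$, this says that no output is a superposition of the form $f(g(x_i,x_j),x_k)$, even after inputs are exchanged with their outputs. Consider the maps
$$\mathsf E:\ y_i=\frac{x_jx_k}{x_1+x_2+x_3},\qquad\quad \mathsf S:\ y_i=\frac{x_i-x_jx_k}{\sqrt{(1-x_j^2)(1-x_k^2)}},\tag{2}$$
where $\{i,j,k\}=\{1,2,3\}$. Our main result (Theorem 1) gives the following.

- For $n=3$ and $\nu=1$, every generic solution is locally equivalent to $\mathsf E$ or $\mathsf S$.
- For $n\ge4$ and any $\nu$, there is no generic solution.
- For $n\ge4$ and $\nu=1$, every nondegenerate solution is locally equivalent to a linear map.

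The first two statements hold even if all the factors in the equation are different maps, so they cover solutions with spectral parameters. Both $\mathsf E$ and $\mathsf S$ are restrictions of the classical intertwiner. Thus a generic one-component solution exists only in dimension three, and there it comes from $A_q(A_2)$.

The maps (2) are well known [9, 10, 17]. They govern the discrete BKP and CKP equations. Lists of solutions of (1) were obtained by Sergeev [18] and by Kashaev, Korepanov and Sergeev [10] from a prescribed form of the local Yang–Baxter equation [15]. Linear solutions were studied in [6, 7].

The closest classification results known to us start from a birational or multi-affine ansatz. Adler, Bobenko and Suris treated quadrirational Yang–Baxter maps [2] and equations of octahedron type [3]. Tsarev and Wolf [19] treated symmetric multi-affine equations on the vertices of a cube. We borrow from [2, 3] the idea of reading a system from every corner of a cube. Nonlinear solutions for $n\ge4$ have been constructed in [11, 12, 16]. Theorem 1 shows that nonlinear one-component solutions of the constant equation are necessarily degenerate.

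The paper is organized as follows. Section 2 contains the definitions. In Section 3 we derive $\mathsf E$ and $\mathsf S$ from $A_q(A_2)$ and check that they are generic. In Section 4 we obtain the basic differential identity. Section 5 states and proves the main theorem. For $n=3$ the proof gives a polynomial normal form, which is then solved case by case. Section 6 discusses several components and the cases left open.

## 2 Simplex equations

### 2.1 Definition

An *$n$-map* $R$ consists of a connected complex manifold $\Gamma$ of dimension $n\nu$ and $2n$ holomorphic maps $\Gamma\to X$, called its *variables*. They are grouped into $n$ pairs, each made of an input and an output. We call $R$ *nondegenerate* if any $n$ variables are local coordinates on a dense open subset of $\Gamma$. From now on all $n$-maps are assumed nondegenerate.

Expressing the outputs through the inputs gives the branches of a multivalued map $X^n\to X^n$. Two $n$-maps are *equivalent* if they coincide locally after a biholomorphic change of each variable separately and an exchange of the two members of some pairs. An $n$-map is *linear* if it is equivalent to a linear map.

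Index the factors of $X^{n(n+1)/2}$ by the two-element subsets of $\{1,\dots,n+1\}$. For each $m$ let $R_m$ and $R_{m'}$ be $n$-maps acting on the factors $\{m,k\}$, $k\ne m$, taken in increasing order of $k$. The *$n$-simplex equation* is
$$R_{n+1}\cdots R_2R_1=R_{1'}R_{2'}\cdots R_{(n+1)'}.\tag{3}$$
We require it for some branches on a nonempty connected open set $M$, which we shrink freely. The equation is *constant* if all the maps are the same. For $n=3$ the constant equation is (1).

**Example 1.** Choose vectors $v_m,v_{m'}$ $(1\le m\le n+1)$ in general position in $\mathbb C^n$. Let $R_m=R_{m'}$ have $\Gamma=(\mathbb C^n)^*$, with the evaluations at $v_k,v_{k'}$ as its $k$-th pair. The input is $v_k$ for $k<m$ and $v_{k'}$ for $k>m$. For any symmetric bilinear form $B$, both sides of (3) send $(B(v_m,v_{k'}))_{m<k}$ to $(B(v_{m'},v_k))_{m<k}$. These inputs determine all the intermediate values, hence $B$, so they are arbitrary by a dimension count. Thus nondegenerate linear solutions exist for all $n$. Compare [6].

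### 2.2 Slopes and torsions

A *corner* of an $n$-map is a choice of one variable $x_i$ from each pair. We write $y_i$ for the other one. For $i\ne j$ define the *slope*
$$r_{ij}=-\Big(\frac{\partial y_i}{\partial x_i}\Big)^{-1}\frac{\partial y_i}{\partial x_j},$$
regarded as a function of $x_1,\dots,x_n$. It is the derivative of $x_i$ with respect to $x_j$ when $y_i$ and the remaining $x_k$ are fixed. It is invertible by nondegeneracy. The slopes at one corner determine the level sets of each $y_i$, and hence the map up to equivalence.

For distinct $i,j,k$ we call $\partial r_{ij}/\partial x_k$ a *torsion*. It is a linear map $T_{x_j}X\otimes T_{x_k}X\to T_{x_i}X$, and it transforms as a tensor under separate changes of the variables.

**Definition 1.** A nondegenerate $n$-map is *generic* if each torsion at each corner is surjective at some point.

For $\nu=1$ this means that no torsion vanishes identically.

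## 3 Maps from the quantized algebra of functions

### 3.1 Classical limit of the intertwiner

At $q=1$ the fundamental representations of $A_q(A_2)$ [13, Section 4] become
$$L_1=\begin{pmatrix}a^-&k&0\\-k&a^+&0\\0&0&1\end{pmatrix},\qquad L_2=\begin{pmatrix}1&0&0\\0&a^-&k\\0&-k&a^+\end{pmatrix},$$
where $z=(a^+,a^-,k)$ lies on the surface $a^+a^-+k^2=1$. The intertwining relation becomes
$$L_1(z_1)L_2(z_2)L_1(z_3)=L_2(\tilde z_3)L_1(\tilde z_2)L_2(\tilde z_1).$$
Comparing the entries of the two sides and of their inverse transposes gives
$$\begin{gathered}\tilde a_2^\pm=a_1^\pm a_3^\pm-k_1k_3a_2^\pm,\qquad \tilde k_1\tilde k_2=k_1k_2,\qquad \tilde k_2\tilde k_3=k_2k_3,\\ \tilde k_2\tilde a_1^\pm=k_3a_1^\pm+k_1a_2^\pm a_3^\mp,\qquad \tilde k_2\tilde a_3^\pm=k_1a_3^\pm+k_3a_1^\mp a_2^\pm.\end{gathered}\tag{4}$$
This map satisfies (1) [4]. One may take the real branch on which all the $k$ are positive. Its restriction to an invariant curve of the surface therefore satisfies (1) as well.

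### 3.2 Electric case

If $a_i^\pm=1\pm k_i$ for all $i$, then (4) gives $\tilde a_i^\pm=1\pm\tilde k_i$ with
$$\tilde k_2=k_1+k_3-k_1k_2k_3,\qquad \tilde k_1=k_1k_2/\tilde k_2,\qquad \tilde k_3=k_2k_3/\tilde k_2.$$
This is $\mathsf E$ in the variables $x=(1/k_1,-k_2,1/k_3)$ and $y=(-\tilde k_1,1/\tilde k_2,-\tilde k_3)$.

### 3.3 Spherical case

The curve $a^+=a^-=a$ is also invariant. The restriction of (4) is $\mathsf S$ in the variables $x=(a_1,\tilde a_2,a_3)$ and $y=(\tilde a_1,-a_2,\tilde a_3)$.

**Proposition 1.** *The maps $\mathsf E$ and $\mathsf S$ are generic and inequivalent.*

*Proof.* Put $\iota(x)=\sqrt{-1}\,x/\sqrt{1-x^2}$. Direct substitution shows that the formulas (2) are preserved, with suitable branches, when $(x;y)$ is replaced by
$$\begin{aligned}\mathsf E:&\quad(1/x_1,\,1/x_2,\,-1/y_3;\ \ 1/y_1,\,1/y_2,\,-1/x_3),\\ \mathsf S:&\quad(\iota(x_1),\,\iota(x_2),\,y_3;\ \ \iota(y_1),\,\iota(y_2),\,x_3).\end{aligned}$$
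So each map has the same form at all eight corners. The slopes are
$$\mathsf E:\ r_{ij}=\frac{x_k+x_i}{x_j},\qquad\quad \mathsf S:\ r_{ij}=\frac{x_k-x_ix_j}{1-x_j^2}.\tag{5}$$
Three variables either form a corner or are $x_i,y_i,x_k$ for some corner. Hence (5) proves nondegeneracy, and it shows that the torsions are nonzero. In (5) the torsion $\partial r_{ij}/\partial x_k$ is independent of $x_i$. This property fixes the coordinate $x_i$ up to an affine change, so the degrees of the denominators distinguish the two maps. ∎

## 4 Differential form of the simplex equation

### 4.1 Coordinates

Suppose (3) holds. We use the labels $m$ and $m'$, with $(m')'=m$. For $m<k$, the factor $\{m,k\}$ takes four values in (3):

- the initial value $x_{mk'}$;
- the value $x_{mk}$ after $R_m$ has acted on the left side;
- the value $x_{m'k'}$ after $R_{k'}$ has acted on the right side;
- the final value $x_{m'k}$, common to the two sides.

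These are functions on $M$. Set $x_{IJ}=x_{JI}$. The variables of $R_I$ are the $x_{IJ}$ with $J\ne I,I'$, and its pairs are $\{x_{IJ},x_{IJ'}\}$. If $R_{m'}=R_m$, then $x_{mJ}$ and $x_{m'J}$ are the same variable of this map, evaluated at two points of $\Gamma$.

After shrinking $M$, every factor in (3) is biholomorphic. Then $M$ maps submersively to each $\Gamma$, so we may avoid any proper analytic subset of any $\Gamma$.

A *corner of the equation* is a set $K$ containing exactly one of $m,m'$ for each $m$. It determines a corner of each $R_I$ with $I\in K$, and all corners of $R_I$ arise in this way. Let $K^J$ be obtained from $K$ by replacing $J$ with $J'$.

**Lemma 1.** *For every corner $K$, the $x_{IJ}$ with $I,J\in K$ are local coordinates on $M$.*

*Proof.* They include $n$ variables of each $R_I$ with $I\in K$, so they determine all variables of these maps. In particular they determine the functions attached to each $K^J$. By iteration they determine the initial values. Their number is $n(n+1)/2$, so they are coordinates. ∎

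### 4.2 The basic identity

The order of the labels plays no further role. We take an arbitrary corner $K$, rename its elements $1,\dots,n+1$ in an arbitrary order, and put
$$s=x_{12},\quad a=x_{13},\quad b=x_{14},\quad c=x_{23},\quad d=x_{24},\quad t=x_{34}.$$
Apart from the $x_{im}$ with $m\ge5$, the first four maps involve the coordinates
$$R_1:(s,a,b),\qquad R_2:(s,c,d),\qquad R_3:(t,a,c),\qquad R_4:(t,b,d).$$
We denote slopes by $r_{sa}$, $r_{sc}$ and so on.

In $R_3$, let $A=\partial a/\partial t$ and $C=\partial c/\partial t$ at fixed $x_{31'},x_{32'}$ and $x_{3m}$ $(m\ge5)$. In $R_4$, define $B=\partial b/\partial t$ and $D=\partial d/\partial t$ likewise. We regard them as functions of the coordinates of $K$. Each is a slope at another corner, and so is invertible. For example, $A$ is a slope of $R_3$ at $K^2$.

**Proposition 2.** *One has*
$$r_{sa}A+r_{sb}B=r_{sc}C+r_{sd}D.\tag{6}$$

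*Proof.* Use the coordinates of the corner $\{1',2',3,4,\dots,n+1\}$ and vary $t$ alone. All variables of $R_{1'}$, $R_{2'}$ and $R_m$ $(m\ge5)$ stay constant. Hence $a,b,c,d$ move at the rates $A,B,C,D$. Since $x_{12'}$ is constant, the rate of $s$ computed in $R_1$ is the left side of (6). Since $x_{21'}$ is constant, the same rate computed in $R_2$ is the right side. ∎

## 5 Main theorem

### 5.1 Statement

**Theorem 1.** *Let nondegenerate $n$-maps satisfy (3).*

1. *Let $n=3$ and $\nu=1$. If the eight maps are generic, then either all are equivalent to $\mathsf E$ or all are equivalent to $\mathsf S$.*
2. *Let $n\ge4$ and let $\nu$ be arbitrary. If $J\ne I,I'$, then $R_I$ and $R_J$ are not both generic.*
3. *Let $n\ge4$, $\nu=1$ and $R_{m'}=R_m$ for all $m$. Then at most one of $R_1,\dots,R_{n+1}$ is nonlinear. In particular, every nondegenerate solution of the constant equation is linear.*

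By Section 3, both alternatives in (1) occur. Part (1) is proved in Sections 5.2 and 5.3, and the other parts in Section 5.4.

### 5.2 Normal form for $n=3$

We assume the hypotheses of (1). Throughout, $\{i,j,k\}=\{1,2,3\}$.

**Proposition 3.** *At each corner of each of the eight maps, there are coordinates in which*
$$r_{ij}=\frac{N_{ij}}{\Pi_{ij}(x_j)},\qquad N_{ij}=x_k+p_{ij}x_ix_j+l_{ij}x_i+m_{ij}x_j+h_{ij},\tag{7}$$
*with constant coefficients and $\Pi_{ij}=p_{ij}x_j^2+\pi_{ij}x_j+\mathrm{const}$. Moreover,*
$$\Pi_{ij}(x_j)-(x_j+m_{ik}x_k+h_{ik})(p_{ij}x_j+l_{ij})\quad\text{is unchanged under }j\leftrightarrow k,\tag{8}$$
*and*
$$\frac{\partial x_i}{\partial x_k}\Big|_{y_i,y_j}=\Pi_{ji}(x_i)\,U_{ij}.\tag{9}$$
*Here $U_{ij}$ is a polynomial of degree one in $(x_i,x_j)$ whose coefficients are functions of $x_k$. Its coefficient of $x_j$ is nonzero.*

We call these coordinates *affine*. As in Proposition 1, the affine coordinate $x_i$ is characterized up to an affine change by the condition that $\partial r_{ij}/\partial x_k$ is independent of $x_i$, for either choice of $j$.

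*Proof.* *Step 1: separation of variables.* Applying $\partial_b\partial_c$ to (6) gives
$$(\partial_br_{sa})(\partial_cA)=(\partial_cr_{sd})(\partial_bD).\tag{10}$$
The four factors are nonzero by genericity. They depend on $(s,a,b)$, $(t,a,c)$, $(s,c,d)$ and $(t,b,d)$ respectively. Fixing $c,d,t$ shows that the first is a product of functions of one variable, and the same argument applies to the others. Matching the factors, we get
$$\begin{aligned}\partial_br_{sa}&=\sigma(s)\alpha(a)\beta(b),&\partial_cA&=\kappa(t)\gamma(c)/\alpha(a),\\ \partial_cr_{sd}&=\sigma(s)\delta(d)\gamma(c),\qquad&\partial_bD&=\kappa(t)\beta(b)/\delta(d).\end{aligned}\tag{11}$$
The corner and its ordering were arbitrary. So every torsion of every map is a product of functions of one variable.

*Step 2: affine coordinates.* Put $c'=x_{32'}$. In the coordinates $(a,t,c')$ the derivative $\partial A/\partial c'$ is a torsion, hence a product. Integrating this product and the one in (11) gives
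$$A=\frac{\kappa(t)}{\alpha(a)}\int\gamma\,dc+w_1(a,t)=f_1(a)f_2(t)f_3(c')+w_2(a,t).$$
Take $\int\gamma\,dc$ and $f_3(c')$ as the new $c$ and $c'$. Then
$$c=P(a)Q(t)c'+w(a,t).$$
So $r_{ca}$ is of degree at most one in $c$, with coefficient $P'(a)/P(a)$, and similarly for $r_{ct}$. Both $\partial_tr_{ca}$ and $\partial_ar_{ct}$ are therefore independent of $c$.

In this way each variable of each map at $K$ acquires an affine coordinate. The common factor $\sigma(s)$ in (11) shows that $R_1$ and $R_2$ give the same affine coordinate to $s$. The same holds for the other five variables. We use these coordinates from now on, so that $\sigma,\beta,\gamma$ are constant.

*Step 3: polynomiality.* We now have $r_{sa}=N_{sa}/\Pi_{sa}(a)$ and $A=\Pi_{sa}(a)\hat A$, where
$$N_{sa}=b+\varphi(a)s+\psi(a)$$
and $\partial_c\hat A$ is a nonzero function of $t$. The other three terms of (6) have the analogous form. Thus
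$$N_{sa}\hat A+N_{sb}\hat B=N_{sc}\hat C+N_{sd}\hat D.$$
Applying $\partial_a\partial_c$ gives $(\partial_aN_{sa})(\partial_c\hat A)=(\partial_cN_{sc})(\partial_a\hat C)$. So $\partial_aN_{sa}$ is independent of $a$, which is the form of the numerator in (7). Applying $\partial_a\partial_b$ gives $\partial_a\hat A+\partial_b\hat B=0$. So $\partial_a\hat A$ depends on $t$ only, and $\hat A$ has degree one in $(a,c)$.

The equation $dx_i=r_{ij}dx_j+r_{ik}dx_k$ defines the level sets of $y_i$, so it is integrable:
$$\partial_kr_{ij}+r_{ik}\partial_ir_{ij}=\partial_jr_{ik}+r_{ij}\partial_ir_{ik}.$$
Multiplied by $\Pi_{ij}\Pi_{ik}$, this is (8). In turn (8) shows that $\Pi_{ij}$ is a polynomial of the stated form.

*Step 4: the denominators.* In $R_3$ we have $A=r_{at}+r_{ac}C$. Both $A$ and $r_{at}$ are polynomials in $(a,c)$. Hence so is
$$r_{ac}C=N_{ac}\,\hat C\;\Pi_{sc}(c)/\Pi_{ac}(c).$$
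For no value of $c$ does $N_{ac}\hat C$ vanish identically, because $\partial_tN_{ac}=1$ and $\partial_a\hat C\ne0$. Therefore $\Pi_{ac}$ divides $\Pi_{sc}$. Exchanging the labels $2$ and $3$ gives the converse, so
$$\Pi_{sc}\propto\Pi_{ac}.\tag{12}$$
Likewise $\Pi_{sa}\propto\Pi_{ca}$. Now $A=\Pi_{sa}\hat A$ is (9). ∎

### 5.3 Proof of Theorem 1 for $n=3$

Fix one map and one corner, with affine coordinates. The form (7) is preserved by translating and rescaling the $x_i$. Write
$$U_{12}=U=U_1x_1+U_2x_2+U_0,\qquad U_{21}=V=V_1x_1+V_2x_2+V_0.$$
The coefficients depend on $x_3$, and $U_2V_1\ne0$. Along a curve on which $y_1,y_2$ are constant, (9) gives
$$\Pi_{21}(x_1)\,U-N_{12}V=r_{13},\qquad \Pi_{12}(x_2)\,V-N_{21}U=r_{23}.\tag{13}$$
These are polynomial identities in $(x_1,x_2)$ whose right sides have degree one. They hold for every ordering of the indices.

#### 5.3.1 Case where some $p_{ij}\ne0$

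Say $p_{12}\ne0$. The cubic terms of the first identity give $U_1=V_2=0$ and $p_{21}U_2=p_{12}V_1$, so $p_{21}\ne0$. Its coefficient of $x_2$ is
$$U_2\Pi_{21}(x_1)-(p_{12}x_1+m_{12})V=1/\Pi_{13}.\tag{14}$$
Hence $V_1/U_2$ and $V_0/U_2$ are constant. By symmetry so is $U_0/V_1$. Translate $x_1,x_2$ so that $U_0=V_0=0$.

Setting $x_1=0$ in (14) shows that $U_2\Pi_{13}$, and hence $V_1\Pi_{13}$, is a nonzero constant. The part of the first identity free of $x_2$ is
$$-V_1\Pi_{13}\,x_1(x_3+l_{12}x_1+h_{12})=p_{13}x_1x_3+l_{13}x_1+m_{13}x_3+h_{13}.$$
Thus
$$p_{13}=-V_1\Pi_{13}\ne0,\qquad l_{12}=m_{13}=h_{13}=0,\tag{15}$$
and the same holds with $1$ and $2$ exchanged. It follows that all $p_{ij}$ are nonzero.

The coefficient of $x_jx_k$ in (8) gives $m_{ij}/p_{ij}=m_{ik}/p_{ik}$. So there is a unique origin of $x_i$ for which $m_{ij}=m_{ik}=0$. By (15), the translation above selects these origins. With this choice for all three variables, (15) holds for every ordering. Hence
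$$N_{ij}=x_k+p_{ij}x_ix_j,\qquad \Pi_{ij}=p_{ij}x_j^2+\varepsilon_i,$$
where the second formula follows from (8).

Now (14) and its mirror image read $U_2\varepsilon_2\Pi_{13}=V_1\varepsilon_1\Pi_{23}=1$. So the $\varepsilon_i$ are nonzero and $\Pi_{13}\propto\Pi_{23}$. We may therefore rescale the variables so that $\Pi_{ij}=\varepsilon_i(1-x_j^2)$. Then (15) gives
$$-\varepsilon_1=p_{13}=-\frac{\Pi_{13}}{\varepsilon_1\Pi_{23}}=-\frac1{\varepsilon_2}.$$
Thus $\varepsilon_i\varepsilon_j=1$ for all $i\ne j$, and the $\varepsilon_i$ are all $1$ or all $-1$. Replacing $x$ by $-x$ if necessary, we get the slopes of $\mathsf S$ in (5).

#### 5.3.2 Case where all $p_{ij}=0$ and some $l_{ij}\ne0$

Whenever all $p_{ij}$ vanish, (8) gives $\pi_{ij}=l_{ij}-m_{ij}l_{ik}$. The quadratic terms of (13) are then
$$\begin{aligned}\pi_{21}x_1(U_1x_1+U_2x_2)&=(l_{12}x_1+m_{12}x_2)(V_1x_1+V_2x_2),\\ \pi_{12}x_2(V_1x_1+V_2x_2)&=(l_{21}x_2+m_{21}x_1)(U_1x_1+U_2x_2).\end{aligned}$$
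In particular $\pi_{21}\neq0$ unless $l_{12}=m_{12}=0$. If $m_{12}\ne0$, the coefficients of $x_2^2$ give $V_2=0$ and $l_{21}=0$. Then $\pi_{21}\ne0$ forces $m_{21}l_{23}\ne0$, and so $l_{12}=0$ by symmetry. We have shown that
$$m_{ij}\ne0\quad\Longrightarrow\quad l_{ij}=l_{ji}=0\ \text{ and }\ l_{jk}\ne0.\tag{16}$$

Now let $l_{12}\ne0$. Then $m_{12}=m_{21}=0$ and $l_{21}=\pi_{21}\ne0$. Rescale and translate $x_1,x_2$ so that $l_{12}=l_{21}=1$, $\Pi_{12}=x_2$ and $\Pi_{21}=x_1$. Put $\tau_1=x_3+h_{12}$ and $\tau_2=x_3+h_{21}$. The identities (13) become
$$x_1(U-V)-\tau_1V=r_{13},\qquad x_2(V-U)-\tau_2U=r_{23}.$$
Consequently
$$\tau_2r_{13}-\tau_1r_{23}=(U-V)(\tau_2x_1+\tau_1x_2+\tau_1\tau_2).$$
By (8),
$$r_{13}=\frac{x_2+l_{13}(x_1+\tau_1)}{\Pi_{13}}-1,\qquad r_{23}=\frac{x_1+l_{23}(x_2+\tau_2)}{\Pi_{23}}-1.$$
Substituting $(x_1,x_2)=(-\tau_1,0)$, we find
$$(\tau_1-\tau_2)\,\Pi_{23}=\tau_1(l_{23}\tau_2-\tau_1).$$
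The left side has degree at most one in $x_3$, so $l_{23}=1$. Similarly $l_{13}=1$.

The argument now applies to every pair of indices. So all $m_{ij}$ vanish, and the relation $l_{ik}l_{jk}=1$, which is invariant under rescaling, holds for all orderings. Hence all $l_{ij}$ and $\pi_{ij}$ equal $1$. The last display becomes $(\tau_1-\tau_2)(\Pi_{23}+\tau_1)=0$, whence $\tau_1=\tau_2$.

With arbitrary origins, write $\Pi_{ij}=x_j-\omega_{ij}$. By (8), $h_{ij}-\omega_{ij}$ depends only on $i$. The equality $\tau_1=\tau_2$ reads $h_{12}+\omega_{21}=h_{21}+\omega_{12}$, so this number does not depend on $i$ either. A translation makes it zero. Integrating the slopes gives
$$y_i=\frac{(x_j-\omega_{ij})(x_k-\omega_{ik})}{x_1+x_2+x_3}.\tag{17}$$

It remains to determine the $\omega_{ij}$. We apply Proposition 3 at the adjacent corner $(x_1,x_2,z)$, where $z=1/y_3$. By (9), the slope $\partial x_2/\partial x_1$ at this corner is $\Pi_{32}(x_2)U_{23}$. Since $\partial x_3/\partial z=(x_1-\omega_{31})(x_2-\omega_{32})$, its torsion is $(x_2-\omega_{32})^2$ times a function of $x_1$. The affine coordinate of $x_2$ at this corner is therefore $1/(x_2-\omega_{32})$.

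Put $\xi=x_1-\omega_{31}$. Another slope at the same corner is
$$\frac{\partial x_1}{\partial z}\Big|_{y_1,x_2}=\frac{r_{13}}{(1-r_{13}r_{31})\,\partial_3z}=-\frac{\xi}{z}\Big(1+\frac{\xi}{x_2+\omega_{13}+\omega_{31}}\Big).\tag{18}$$
By (7) it has degree one in the affine coordinate of $x_2$. Thus $\omega_{13}+\omega_{31}+\omega_{32}=0$. Exchanging $1$ and $2$ gives $\omega_{13}=\omega_{23}$. So $\omega_{ij}=\omega_j$ with $\omega_1+\omega_2+\omega_3=0$, and a translation turns (17) into $\mathsf E$.

#### 5.3.3 Case where all $p_{ij}=l_{ij}=0$

By (16) all $m_{ij}$ vanish, so $r_{ij}=(x_k+h_{ij})/\mathrm{const}$. We may normalize $z=y_3$ so that $\partial_3z=1$. The computation just made shows that $x_2$ is still affine at the corner $(x_1,x_2,z)$. But the first expression in (18) is now a polynomial of degree one in $x_2$ divided by one of degree two. This contradicts (7), so the case does not occur.

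Thus each of the eight maps is equivalent to $\mathsf E$ or $\mathsf S$. By (12), two maps sharing a variable have denominators of the same degree. So all eight are of the same type, and part (1) is proved. ∎

### 5.4 Proof of Theorem 1 for $n\ge4$

Among $R_1,\dots,R_4$, the coordinate $x_{15}$ occurs only in $R_1$, and $x_{35}$ only in $R_3$. Write $\partial_{15}$ and $\partial_{35}$ for the corresponding derivatives. Differentiating (6) gives, for any $\nu$,
$$(\partial_{15}r_{sa})A+(\partial_{15}r_{sb})B=0,\qquad r_{sa}\,\partial_{35}A=r_{sc}\,\partial_{35}C,\tag{19}$$
and then
$$(\partial_{15}r_{sa})(\partial_cA)=0,\qquad(\partial_{15}r_{sa})(\partial_{35}A)=0.\tag{20}$$

*Proof of part (2).* We may take $I=1$ and $J=3$. Up to the invertible factor $\partial x_{32'}/\partial c$, the tensor $\partial_cA$ is a torsion of $R_3$. If $R_3$ is generic, it is surjective. By (20) the torsion $\partial_{15}r_{sa}$ of $R_1$ then vanishes identically. ∎

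From now on $\nu=1$. An $n$-map is *flat along $x_e$* at a corner $x$ if $\partial r_{ij}/\partial x_e=0$ for all $i,j\ne e$.

**Lemma 2.** *Let the maps satisfy (3).*

1. *At a corner of one of them, if $\partial r_{ij}/\partial x_e=0$ for a single pair $i,j\ne e$, then the map is flat along $x_e$ there.*
2. *If $\partial_{35}A=0$, then $R_3$ is flat along $x_{35}$ at $K$.*

*Proof.* It suffices to treat $R_3$ and $x_{35}$. Let $W$ be the span of $\partial_s,\partial_a,\partial_b,\partial_c,\partial_d,\partial_t$. Its vectors kill all variables of the $R_m$ with $m\ge5$. We use repeatedly that a vector killing $n$ variables of a map kills all of them.

For distinct $i,j\le4$, let $\ell_{ij}\subset W$ be the line of vectors killing the variables of $R_{i'}$ and $R_{j'}$. By the proof of Proposition 2, $\ell_{12}$ is spanned by
$$(r_{sa}A+r_{sb}B,\ A,\ B,\ C,\ D,\ 1).$$
Call a variable *steady* if the kernel of its differential in $W$ is independent of $x_{35}$. All variables of $R_1,R_2,R_4$ are steady. We claim that
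$$x_{31'}\text{ is steady}\iff\ell_{12}\text{ is independent of }x_{35}.\tag{21}$$

A vector of $W$ killing $x_{21'},x_{31'},x_{41'},x_{12'},x_{42'}$ kills the variables of $R_{1'}$, and then those of $R_{2'}$. So these five variables cut out $\ell_{12}$, which proves the forward implication.

For the converse, consider the steady variables $x_{21'},x_{23'},x_{41'},x_{43'},x_{13'}$. A vector of $W$ killing them and $d$ kills the variables of $R_2$ and $R_4$, then those of $R_1$, and so is zero. Hence these five variables cut out $\ell_{13}$, which is therefore independent of $x_{35}$.

The line $\ell_{13}$ does not kill $x_{32'}$. Otherwise it would kill the variables of $R_{2'}$, and hence all coordinates of the corner $\{1',2',3',4,\dots\}$. So $\ell_{12}$ and $\ell_{13}$ have independent projections to the $(a,c,t)$-space. These projections span the kernel of $dx_{31'}$ there, and (21) follows.

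The first identity in (19), with labels permuted, shows that for fixed $i$ the derivatives $\partial r_{ij}/\partial x_e$ vanish for all $j\ne i,e$ or for none. For the slopes of $a$ in $R_3$, they vanish exactly when $x_{31'}$ is steady. By (21) and its version with $1$ and $2$ exchanged, this is equivalent to the steadiness of $x_{32'}$. The labels $1$ and $2$ are arbitrary, so (1) follows.

If $\partial_{35}A=0$, then $\partial_{35}C=0$ by (19). So $\ell_{12}$ is independent of $x_{35}$, and (21) gives (2). ∎

An $n$-map is *linear along $x_e$* if, in suitable coordinates,
$$y_i=\sum_{j\ne e}\lambda_{ij}x_j+g_i(x_e)\qquad(i\ne e)\tag{22}$$
with constants $\lambda_{ij}$. By linear elimination this form then holds at every corner containing $x_e$. So the map is flat along $x_e$ at all these corners.

**Lemma 3.** *Suppose an $n$-map is flat along $x_e$ at a corner, and at the $n-1$ corners obtained from it by replacing one $x_j$, $j\ne e$, with $y_j$. Then it is linear along $x_e$ near a generic point.*

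*Proof.* All indices below differ from $e$. Flatness at the first corner means that $y_i=G_i(z_i,x_e)$, where $z_i$ is independent of $x_e$. So $\partial_ey_i$ is a function of $(y_i,x_e)$.

Let $v_j$ be the derivative in $x_e$ at the corner containing $y_j$. In the same way, $v_jx_j=f_j(x_j,x_e)$, and $v_jy_i$ is a function of $(y_i,x_e)$. Since $v_j=\partial_e+f_j\partial_j$ with $f_j\ne0$, we conclude that
$$f_j\,\partial_jy_i\ \text{ is a function of }(y_i,x_e).\tag{23}$$

On one slice $x_e=\mathrm{const}$, choose the coordinates $x_j$ so that $f_j=1$. There $\partial_jy_i=H_{ij}(y_i)$. Equality of mixed derivatives makes the ratios $H_{ij}/H_{ik}$ constant, so we may take $z_i=\sum_j\lambda_{ij}x_j$.

By (23), $f_j(x_j,x_e)$ is now a function of $(z_i,x_e)$, hence of $x_e$ alone. Finally $v_jy_j=0$ reads $\partial_eG_j+\lambda_{jj}f_j(x_e)\partial_zG_j=0$. So $y_j$ is a function of $z_j+g_j(x_e)$ for some $g_j$. ∎

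Flatness is an analytic identity on $\Gamma$. Hence linearity along a variable, once it holds somewhere, holds near every generic point.

**Lemma 4.** *If $n\ge4$ and an $n$-map is linear along three of its variables, then it is linear.*

*Proof.* Two of the three variables lie in different pairs. Call them $x_1,x_2$, and complete them to a corner. By (22), each $y_i$ can be written as $\sum_j\varphi_{ij}(x_j)$. The slopes determine the $\varphi_{ij}'$ for fixed $i$ up to a common constant factor. Linearity along $x_e$ says that for each $j\ne e$, the $\varphi'_{ij}$ with $i\ne e$ are proportional. So we may assume that $y_i=\sum_j\lambda_{ij}x_j$ for $i\ge3$, and
$$y_1=g(x_2)+\sum_{j\ne2}\lambda_{1j}x_j,\qquad y_2=h(x_1)+\sum_{j\ne1}\lambda_{2j}x_j.$$

If the third variable lies in another pair, take it to be $x_3$. Comparing $y_1$ and $y_2$ with $y_4$ shows that $g$ and $h$ are affine.

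Otherwise we may assume it is $y_1$. Eliminate $x_1$ and work at the corner $(y_1,x_2,\dots,x_n)$. Flatness says that
$$\frac{\partial_3y_2}{\partial_4y_2}=\frac{\lambda_{11}\lambda_{23}-h'\lambda_{13}}{\lambda_{11}\lambda_{24}-h'\lambda_{14}}$$
is independent of $y_1$. All minors of the Jacobian are nonzero by nondegeneracy, so $h'$ is constant. Also, the two functions $\lambda_{11}\lambda_{i2}-\lambda_{i1}g'(x_2)$ for $i=3,4$ are proportional. Hence $g'$ is constant. ∎

*Proof of part (3).* We show that of any two of the maps, say $R_1$ and $R_3$, one is linear. Let $J$ be one of the $2(n-1)$ labels other than $1,1',3,3'$. We claim that $R_1$ is linear along $x_{1J}$ or $R_3$ is linear along $x_{3J}$.

Suppose the first alternative fails. By Lemma 3, $R_1$ is not flat along $x_{1J}$ at some corner $K$. Since $R_{3'}=R_3$, we may name the labels so that $K=\{1,\dots,n+1\}$ and $J=5$.

By Lemma 2(1), $\partial_{15}r_{sa}\ne0$, whichever labels are called $2$ and $4$. Then (20) gives $\partial_cA=\partial_{35}A=0$. By Lemma 2(2), $R_3$ is flat along $x_{35}$ at $K$. Moreover $A$, viewed as a slope at $K^2$, is independent of $x_{35}$. By Lemma 2(1), $R_3$ is flat at $K^2$, and thus at every $K^m$ with $m\ne1,3,5$.

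Since $R_{1'}=R_1$, the same argument can be started at $K^1$. It shows that $R_3$ is flat at $K^1$ too. Lemma 3 now proves the claim.

There are at least six labels $J$. So one of $R_1,R_3$ is linear along three of its variables, and Lemma 4 completes the proof. ∎

## 6 Discussion

The difference between $n=3$ and $n\ge4$ is visible in (10) and (20). For $n\ge4$ a product of two torsions vanishes. For $n=3$ it equals another such product. With several components this equality is an associative law, as the following form of a classical argument [1] shows.

**Proposition 4.** *Let $n=3$ and let $\nu$ be arbitrary. Suppose that at some point each of the four bilinear maps in (10) is invertible in either argument for a generic value of the other. Then the six tangent spaces can be identified so that each of these maps is the multiplication of one unital associative algebra or its opposite.*

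*Proof.* Write (10) as
$$\mu_1(\mu_3(\tau,\gamma),\beta)=\mu_2(\mu_4(\tau,\beta),\gamma)=:m(\beta,\tau,\gamma),$$
and choose generic $\beta_0,\tau_0,\gamma_0$. Identify the tangent spaces at $b,t,c$ with that at $s$ by varying one argument of $m$ at $(\beta_0,\tau_0,\gamma_0)$. Identify those at $a$ and $d$ with it by $\mu_1(\cdot,\beta_0)$ and $\mu_2(\cdot,\gamma_0)$. Then $\beta_0,\tau_0,\gamma_0$ become one element $1$, which is a unit for $\mu_3$ and $\mu_4$.

Setting $\beta=1$, $\gamma=1$ and $\tau=1$ in turn gives $\mu_3=\mu_2$, $\mu_4=\mu_1$ and $\mu_1(\gamma,\beta)=\mu_2(\beta,\gamma)$. With $\mu_2$ as the product, the identity reads $\beta(\tau\gamma)=(\beta\tau)\gamma$. ∎

This suggests that generic solutions of (1) with several components can be classified in terms of associative algebras. We have not carried that out. In particular we do not prove a uniqueness theorem for the two-component map (4) itself.

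For $n=3$ we have also not classified the maps that fail to be generic. They include Lusztig's map [14]
$$(k_1,k_2,k_3)\mapsto\Big(\frac{k_1k_2}{k_1+k_3},\ k_1+k_3,\ \frac{k_2k_3}{k_1+k_3}\Big).$$
It is the scaling limit of the map in Section 3.2, and its tropical form is the PBW transition matrix at $q=0$.

Finally, Theorem 1 concerns maps, so it constrains operator solutions only through their classical limits. It would be interesting to know whether a suitably nondegenerate operator solution for $n\ge4$ must be Gaussian.

## References

[1] Aczél J., Belousov V.D., Hosszú M., Generalized associativity and bisymmetry on quasigroups, *Acta Math. Acad. Sci. Hungar.* **11** (1960).

[2] Adler V.E., Bobenko A.I., Suris Yu.B., Geometry of Yang–Baxter maps: pencils of conics and quadrirational mappings, *Comm. Anal. Geom.* **12** (2004).

[3] Adler V.E., Bobenko A.I., Suris Yu.B., Classification of integrable discrete equations of octahedron type, *Int. Math. Res. Not.* (2012).

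[4] Bazhanov V.V., Sergeev S.M., Zamolodchikov's tetrahedron equation and hidden structure of quantum groups, *J. Phys. A* **39** (2006).

[5] Bazhanov V.V., Stroganov Yu.G., Conditions of commutativity of transfer matrices on a multidimensional lattice, *Theoret. and Math. Phys.* **52** (1982).

[6] Dimakis A., Korepanov I.G., Grassmannian-parameterized solutions to direct-sum polygon and simplex equations, *J. Math. Phys.* **62** (2021).

[7] Hietarinta J., Permutation-type solutions to the Yang–Baxter and other $n$-simplex equations, *J. Phys. A* **30** (1997).

[8] Kapranov M.M., Voevodsky V.A., 2-categories and Zamolodchikov tetrahedra equations, *Proc. Sympos. Pure Math.* **56**, Part 2 (1994).

[9] Kashaev R.M., On discrete three-dimensional equations associated with the local Yang–Baxter relation, *Lett. Math. Phys.* **38** (1996).

[10] Kashaev R.M., Korepanov I.G., Sergeev S.M., Functional tetrahedron equation, *Theoret. and Math. Phys.* **117** (1998).

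[11] Kashaev R.M., Sergeev S.M., On pentagon, ten-term, and tetrahedron relations, *Comm. Math. Phys.* **195** (1998).

[12] Konstantinou-Rizos S., Birational solutions to the set-theoretical 4-simplex equation, *Phys. D* **448** (2023).

[13] Kuniba A., Okado M., Yamada Y., A common structure in PBW bases of the nilpotent subalgebra of $U_q(\mathfrak g)$ and quantized algebra of functions, *SIGMA* **9** (2013), 049.

[14] Lusztig G., Total positivity in reductive groups, in *Lie Theory and Geometry*, Progr. Math. **123**, Birkhäuser, 1994.

[15] Maillet J.M., Nijhoff F., Integrability for multidimensional lattice models, *Phys. Lett. B* **224** (1989).

[16] Mihalache S.M., Mochida T., Constructing solutions of simplex equations from polygon equations, preprint, 2025.

[17] Petrera M., Suris Yu.B., Spherical geometry and integrable systems, *Geom. Dedicata* **169** (2014).

[18] Sergeev S.M., Solutions of the functional tetrahedron equation connected with the local Yang–Baxter equation for the ferro-electric condition, *Lett. Math. Phys.* **45** (1998).

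[19] Tsarev S.P., Wolf T., Classification of three-dimensional integrable scalar discrete equations, *Lett. Math. Phys.* **84** (2008).

[20] Zamolodchikov A.B., Tetrahedra equations and integrable systems in three-dimensional space, *Soviet Phys. JETP* **52** (1980).
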